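\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\PV{\check{\mathbb P}}
\def\X{\mathcal X}

\begin{document}
\title[Equisingularity of determinantal singularities]{Direct proofs of the equisingularity theorems for isolated determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S15; Secondary 58K60, 32S30}
\keywords{Determinantal singularity, topological type, Whitney equisingularity, polar multiplicity}

\begin{abstract}
We give simpler proofs of the two theorems of Nuño-Ballesteros, Oréfice-Okamoto and Tomazella on families of isolated determinantal singularities. Their Lê-Ramanujam type theorem is obtained by comparing two nested smoothings, which also removes the assumption that the family is good. Their characterization of Whitney equisingularity by polar multiplicities is obtained from one differential identity and one count of points, without using any earlier criterion for the Whitney conditions.
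\end{abstract}

\maketitle

\section{Introduction}

Lê and Ramanujam \cite{LR} proved that the Milnor number controls the embedded topological type in a family of isolated hypersurface singularities of dimension $d\ne2$. Their theorem was carried over to curves by Buchweitz and Greuel \cite{BG}, and to isolated complete intersection singularities (ICIS) by Parameswaran \cite{P}. The excluded dimension is the one where the $h$-cobordism theorem is not available. For surfaces in $\C^3$, a proof has been announced recently \cite{O}.

Whitney equisingularity is a stronger requirement \cite{BS}, and it takes more invariants to detect it. These were found by Teissier \cite{T1} for hypersurfaces and by Gaffney \cite{G,G2} for ICIS. For arbitrary varieties, Teissier \cite{T2} characterized the Whitney conditions by the polar multiplicities of the total space, and also by the equidimensionality of an exceptional divisor.

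Nuño-Ballesteros, Oréfice-Okamoto and Tomazella \cite{NOT} extended both kinds of results to families $\{(X_t,0)\}$ of $d$-dimensional isolated determinantal singularities (IDS). They proved that if the family is good, then:
\begin{enumerate}
\item its topological type is constant whenever $d\neq2$, the determinantal smoothings are $(d-1)$-connected and the vanishing Euler characteristic is constant \cite[Theorem 4.11]{NOT};
\item it is Whitney equisingular exactly when the polar multiplicities $m_0(X_t,0),\dots,m_d(X_t,0)$ are constant \cite[Theorem 5.3]{NOT}.
\end{enumerate}
The purpose of this paper is to give simpler proofs of both statements (Theorems \ref{top} and \ref{whitney}).

In \cite{NOT}, most of the work for (1) goes into showing that the singular fibre $X_t$ is contractible in a fixed ball. This takes an Euler characteristic formula and a series of Mayer-Vietoris and van Kampen arguments. We skip that step and work on a smooth fibre, as Lê and Ramanujam did. Their argument turns out to apply unchanged, it covers curves as well, and it does not need the family to be good.

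The proof of (2) in \cite{NOT} is a reduction to Teissier's theory and to \cite[Corollaries 5.6 and 5.12]{G}, and the difficulty lies in those results. The later criteria of Gaffney and Rangachev \cite{GR} and of Rangachev \cite{R} rest on the integral closure of modules (see also \cite{GK}), together with the multiplicity polar theorem or with local volumes. We use none of this. Our tools are Sard's theorem and the basic theory of analytic sets \cite{GRe}: dimension, Remmert's proper mapping theorem and normalization. We show that each side of (2) amounts to a bound on the dimension of one projective variety $E_0$.

The ideas behind this have a history. Lemma \ref{geom} is a version of Teissier's equidimensionality criterion \cite[Chapter V]{T2}; see also \cite{HMS,HM} and \cite[Théorème 2.1.1]{LT2}. One half of its proof is the computation underlying Teissier's idealistic Bertini theorem and his specialization principle \cite{T1,T2}. The other half is the Lagrangian argument of \cite{HMS,LT2}. For the top multiplicity $m_d$, Lemma \ref{count} corresponds to \cite[Lemma 5.1]{NOT} and to the covering argument of \cite{GR}. Vertical components of an exceptional divisor are detected by general sections and by jumps of multiplicities in \cite[Section 2]{R}, following Teissier. The simplification here consists in working on the relative conormal space alone, where Lemma \ref{geom} becomes a short computation in coordinates, and in treating all $d+1$ multiplicities by the same elementary count.

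\section{Isolated Determinantal Singularities}

The definitions in this section come from \cite{NOT1,NOT}. Fix $0<s\le m\le n$. Write $M_{m,n}$ for the space of complex $m\times n$ matrices and $M^s_{m,n}$ for those of rank less than $s$. We put
$$d=N-(m-s+1)(n-s+1)$$
and assume throughout that $s=1$ or $N<(m-s+2)(n-s+2)$. The open ball and the sphere of radius $r$ about $0\in\C^N$ are denoted by $B_r$ and $S_r$.

Let $f$ be a holomorphic map from an open subset of $\C^N$ to $M_{m,n}$. The space $f^{-1}(M^s_{m,n})$, defined by the $s\times s$ minors of $f$, has dimension at least $d$ at each of its points. We call a point \emph{smooth} if the Jacobian matrix of the minors has rank $N-d$ there, and \emph{singular} otherwise. At a smooth point $f$ has rank exactly $s-1$, since otherwise all the minors would have zero differential. The germ of this space at $0$ is an \emph{IDS} if all its nearby points other than $0$ are smooth.

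A \emph{family of IDS} is given by a holomorphic map $(x,t)\mapsto f_t(x)$ from $B\times D$ to $M_{m,n}$, where $B\subset\C^N$ and $D\subset \C$ are open balls about the origin. We require that $X_t=f_t^{-1}(M^s_{m,n})$ contain $0$ for every $t$, and that $(X_0,0)$ be an IDS. Put
$$\X=\{(x,t):x\in X_t\},\quad T=\{0\}\times D,\quad X_{t,A}=(f_t+A)^{-1}(M^s_{m,n}),$$
where $A\in M_{m,n}$. We say that the family:
\begin{enumerate}
\item is \emph{good} if no $X_t$ has a singular point other than $0$;
\item has \emph{constant topological type} if, for $t$ small, the pairs $(B_\delta,X_t\cap B_\delta)$ and $(B_\epsilon,X_0\cap B_\epsilon)$ are homeomorphic for small enough $\delta$ and $\epsilon$;
\item is \emph{Whitney equisingular} if it is good and the pair $(\X-T,T)$ satisfies Whitney's conditions (a) and (b).
\end{enumerate}

Fix $t$. By Sard's theorem, for almost every $A$ the map $f_t+A$ is transverse to all the rank strata. By the assumption on $N$, it then misses the matrices of rank less than $s-1$, so $X_{t,A}$ is smooth.

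For every small enough $\epsilon$, the sphere $S_\epsilon$ is transverse to $X_0$, and the pair $(\overline B_\epsilon,X_0\cap\overline B_\epsilon)$ is the cone over the \emph{link} $(S_\epsilon,X_0\cap S_\epsilon)$; see \cite[\S2]{M}. We call such an $\epsilon$ a \emph{Milnor radius}.

\begin{lem}\label{smoothing}
Let $\epsilon$ be a Milnor radius for $X_0$. For $(t,A)$ in a small neighbourhood $U$ of $(0,0)$, the pair $(S_\epsilon,X_{t,A}\cap S_\epsilon)$ is diffeomorphic to the link of $X_0$, and $X_{t,A}\cap\overline B_\epsilon$ has finitely many singular points. Those sets $X_{t,A}\cap\overline B_\epsilon$ which are smooth are diffeomorphic to each other.
\end{lem}

\begin{proof}
Take $U$ connected and so small that every $X_{t,A}$ is smooth along $S_\epsilon$ and transverse to it. Ehresmann's theorem gives the first claim. The singular points form an analytic subset of $B_\epsilon\times U$ which is proper over $U$. Its fibres are compact, hence finite, and its image is analytic by Remmert's theorem. The complement of this image is connected, and Ehresmann's theorem applies over it.
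\end{proof}

The compact manifold $Y$ so obtained is the \emph{determinantal smoothing} of $(X_0,0)$. The \emph{vanishing Euler characteristic} is
$$\nu(X_0,0)=(-1)^d(\chi(Y)-1).$$
The lemma also shows that $(X_t,0)$ is an IDS for $t$ small.

Finally, let $0\le e\le d$ and let $p:\C^N\to\C^{e+1}$ be a generic linear map. If $e>0$, the \emph{polar variety} $P$ is the closure of the set where $p|_{X_0-\{0\}}$ is not a submersion. It is empty or of pure dimension $e$, and the \emph{polar multiplicity} $m_{d-e}(X_0,0)$ is its multiplicity at $0$ \cite{LT}. This is the number of points of $P\cap\ell^{-1}(c)$ near $0$, for a generic linear map $\ell:\C^N\to\C^e$ and a generic small $c$. If $e=0$, one defines $m_d(X_0,0)$ as the number of critical points of $p$ on $X_{0,A}\cap B_\epsilon$, with $A$ generic and $|A|\ll\epsilon\ll1$.

\section{The topology of a determinantal deformation}

In this section the family need not be good. We choose, in this order, a Milnor radius $\epsilon$ for $X_0$, a small $t$, a Milnor radius $\delta<\epsilon$ for $X_t$, and a small $A$ with $X_{t,A}$ smooth. Put
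$$Y=X_{t,A}\cap\overline B_\epsilon,\qquad Y'=X_{t,A}\cap\overline B_\delta,\qquad W=Y-B_\delta.$$
We apply Lemma \ref{smoothing} at $0$ and at $t$. It says that $Y$ and $Y'$ are the determinantal smoothings of $(X_0,0)$ and $(X_t,0)$, and that $(S_\epsilon,\partial Y)$ and $(S_\delta,\partial Y')$ are diffeomorphic to their links.

We need two results from differential topology.
\begin{itemize}
\item \emph{The $h$-cobordism theorem} \cite[Theorem 9.1]{M2}. Let $W$ be a compact smooth cobordism of dimension at least $6$ from $K$ to $K'$. If $W,K,K'$ are simply connected and $H_*(W,K)=0$, then $W\cong K\times[0,1]$.
\item \emph{Concordance implies isotopy} \cite[Theorem 2.1]{H}. Let $K$ be a closed manifold with $\dim K\le q-3$. If $K\times[0,1]$ is smoothly and neatly embedded in $S^q\times[0,1]$, with $K\times\{i\}$ in $S^q\times\{i\}$ for $i=0,1$, then the two embeddings of $K$ in $S^q$ are ambient isotopic.
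\end{itemize}
Together they play the role that Smale's relative $h$-cobordism theorem plays in \cite{NOT}. The argument for the next lemma is that of \cite{LR}.

\begin{lem}\label{product}
Let $d=1$ or $d\ge3$. If $Y$ and $Y'$ are $(d-1)$-connected and $\chi(Y)=\chi(Y')$, then $W\cong\partial Y'\times[0,1]$.
\end{lem}

\begin{proof}
Perturb $|x|^2$ slightly, away from $\partial W$, to a Morse function on $Y$. It remains strictly plurisubharmonic, so its critical points have index at most $d$ (as in \cite{AF}). Thus $W$ is built on $\partial Y'$ with handles of index $\le d$. Reversing the function, $W$ and $Y$ are built on $\partial Y$, and $Y'$ on $\partial Y'$, with handles of index $\ge d$.

It follows that $H_i(W,\partial Y')=H_i(Y,Y')$ is zero for $i>d$ and free for $i=d$. It is zero for $i<d$ because $Y$ and $Y'$ are $(d-1)$-connected. Its rank for $i=d$ is then $|\chi(Y)-\chi(Y')|=0$. Hence $H_*(W,\partial Y')=0$.

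Handles of index $\ge3$ change neither $\pi_0$ nor $\pi_1$. So if $d\ge3$, then $\partial Y$, $\partial Y'$ and $W$ are simply connected, and the $h$-cobordism theorem applies. If $d=1$, each component of $W$ is an orientable surface with Euler characteristic $0$ which contains exactly one circle of $\partial Y'$. It is therefore an annulus joining $\partial Y'$ to $\partial Y$.
\end{proof}

\begin{thm}\label{top}
Consider a family of IDS of dimension $d\ne2$, not necessarily good. Suppose that, for $t$ small, the determinantal smoothing of $(X_t,0)$ is $(d-1)$-connected and $\nu(X_t,0)=\nu(X_0,0)$. Then the topological type is constant.
\end{thm}

\begin{proof}
By the cone structure, it suffices to show that the two links are homeomorphic as pairs. This is trivial for $d=0$. Otherwise $W\cong\partial Y'\times[0,1]$ by Lemma \ref{product}. If $N-d\ge2$, then $W$ is a concordance of real codimension at least $4$ in $\overline B_\epsilon-B_\delta\cong S^{2N-1}\times[0,1]$, and the links are ambient isotopic.

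If $N-d=1$, then $m=n=s$ and $X_t$ is the hypersurface defined by $g_t=\det f_t$. The proof of Lemma \ref{smoothing} applies to the larger family $\det(f_t+A)=c$. It shows that $Y$ and $Y'$ are the Milnor fibres of $g_0$ and $g_t$, so the Milnor number is constant. This is the case treated in \cite{LR}, and we recall how it follows from Lemma \ref{product}.

Let $\Theta(t,r,\eta)$ be the boundary of the tube $\overline B_r\cap\{|g_t|\le\eta\}$, paired with its subset $X_t\cap S_r$. For $\eta\ll r\ll 1$, Milnor's vector field \cite[\S5]{M} pushes this pair homeomorphically onto the link of $X_t$. Choose $\eta_0\ll\epsilon$ before choosing $t$, and then $\eta\ll\delta$. We claim that
$$\Theta(0,\epsilon,\eta_0)\cong\Theta(t,\epsilon,\eta_0)\cong\Theta(t,\epsilon,\eta)\cong\Theta(t,\delta,\eta).$$
The fibres of $g_t$ over the closed disc of radius $\eta_0$ are transverse to $S_\epsilon$. By conservation of the Milnor number, $g_t$ has no critical point in $\overline B_\epsilon-\{0\}$. So Ehresmann's theorem gives the first two homeomorphisms. The part of the third tube outside $B_\delta$ is, by means of $g_t$, a trivial bundle over a disc with fibre $W\cong\partial Y'\times[0,1]$. It is thus a collar attached to the fourth tube, and $g_t$ is constant along the collar lines. Absorbing this collar gives the last homeomorphism.
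\end{proof}

\section{Whitney Equisingularity}

From now on the family is good. By the Jacobian criterion, $\X-T$ is a manifold of dimension $d+1$ on which $t$ is a submersion. Let $\PP$ and $\PV$ be the projective spaces of vectors $v$ and of linear forms $\xi$ on $\C^N$, and put
$$Z^\circ=\{(x,t,[x],[\xi]) : (x,t)\in\X-T,\ \xi|_{T_xX_t}=0\}.$$
This is a $\PP^{N-d-1}$-bundle over $\X-T$, hence a manifold of dimension $N$. It is the part $x\ne0$ of an analytic subset of $B\times D\times\PP\times\PV$. So its closure $Z$ is analytic of pure dimension $N$, and
$$E=Z-Z^\circ=Z\cap\{x=0\}.$$
Locally on $Z$ we choose holomorphic representatives $v$ and $\xi$ of the two projective coordinates, and write $x=\rho v$ with $\rho$ holomorphic. Then $E=\{\rho=0\}$ is empty or of pure dimension $N-1$. Everything depends on the projective variety
$$E_0=E\cap\{t=0\}\subset\PP\times\PV.$$
We give the empty set dimension $-1$.

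\begin{lem}\label{geom}
The pair $(\X-T,T)$ satisfies the Whitney conditions at the origin if and only if $\dim E_0<N-1$.
\end{lem}

\begin{proof}
At a point of $Z^\circ$ there is a unique number $\tau$ such that the form $\xi(dx)+\tau\,dt$ vanishes on the tangent space of $\X$, and $\tau$ depends holomorphically on the point. Substituting $x=\rho v$, we get the identity
\begin{equation}\label{id}
\xi(v)\,\frac{d\rho}{\rho}+\xi(dv)+\frac{\tau}{\rho}\,dt=0\qquad\text{on }Z^\circ.
\end{equation}
Every conormal vector of $\X-T$ is a multiple of some $(\xi,\tau)$. Hence condition (a) at the origin says that $\tau\to0$ as we approach $E_0$. A secant from $T$ to $(x,t)$ is the orthogonal sum of $(x,0)$ and a vector tangent to $T$. So, given (a), condition (b) says that $\xi(v)=0$ on $E_0$.

We pull everything back to the normalization $\tilde Z\to Z$. This map is finite and is an isomorphism over $Z^\circ$, and $\tilde Z$ is smooth outside a set of codimension at least $2$. Let $\tilde E$ be the preimage of $E$, with its reduced structure.

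Suppose that $\dim E_0<N-1$. Since $E$ is proper over $D$, we may shrink $D$ so that all its fibres have dimension $<N-1$. Then $t$ is constant on no component of $\tilde E$. Therefore, outside a nowhere dense analytic subset of $\tilde E$, both $\tilde Z$ and $\tilde E$ are smooth and $dt|_{\tilde E}\ne0$. At such a point there are coordinates $(u,t,w_1,\dots,w_{N-2})$ on $\tilde Z$ in which $\rho=u^k$, with $k\geq1$. Evaluating \eqref{id} on $\partial/\partial t$ and on $\partial/\partial u$ gives
$$\frac{\tau}{\rho}=-\xi\Big(\frac{\partial v}{\partial t}\Big),\qquad \xi(v)=-\frac uk\,\xi\Big(\frac{\partial v}{\partial u}\Big).$$
By the first equation, $\tau/\rho$ is holomorphic outside a set of codimension at least $2$ in $\tilde Z$. By normality it is holomorphic everywhere, so $\tau\to0$ as we approach $E$. By the second equation, $\xi(v)$ vanishes on a dense subset of $E$, hence on $E$. Thus (a) and (b) hold.

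Suppose now that (a) and (b) hold and that $\dim E_0=N-1$. Then $t$ vanishes on some component $H$ of $\tilde E$, and so does $\xi(v)$. Near a general point of $H$, the finite map $H\to\PP\times\PV$ is an embedding, and there are coordinates $(u,w_1,\dots,w_{N-1})$ on $\tilde Z$ such that
$$H=\{u=0\},\qquad t=u^k,\qquad \rho=u^l\cdot(\text{unit}).$$
Evaluate \eqref{id} on $\partial/\partial w_j$ and let $u\to0$. Since $\rho^{-1}\partial\rho/\partial w_j$ is holomorphic, we find that $\xi(\partial v/\partial w_j)=0$ on $H$.

Now let the point vary in this piece of $H$, and let $\alpha,\beta$ vary in $\C^*$. The pairs $(\alpha v,\beta\xi)$ fill a submanifold of dimension $N+1$ of the cotangent bundle of $\C^N$. On it the canonical $1$-form is
$$\beta\,\xi(v)\,d\alpha+\alpha\beta\,\xi(dv)=0.$$
So the submanifold is isotropic for the symplectic form. This is impossible, since isotropic submanifolds have dimension at most $N$.
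\end{proof}

We turn to the polar multiplicities. Fix $0\le e\le d$ and surjective linear maps $\ell:\C^N\to\C^e$ and $p:\C^N\to\C^{e+1}$. Let $\Pi\subset\PV$ be the $e$-dimensional subspace spanned by the components of $p$. Put
$$\Lambda=\{(x,t,[v],[\xi]):\ell(v)=0,\ [\xi]\in\Pi\},\qquad \Gamma_t=Z^\circ_t\cap\Lambda,$$
where $Z^\circ_t$ and $Z_t$ denote the fibres of $Z^\circ$ and $Z$ over $t\in D$. The manifold $\Lambda$ has codimension $N-1$.

Below, \emph{generic} means outside a set of measure zero, so countably many genericity conditions can be imposed at once. The group $GL_N\times GL_N$ acts transitively on $\PP\times\PV$. Hence, by Sard's theorem, a generic $\Lambda$ is transverse to any given submanifold. In particular, it meets a given analytic set of dimension $N-1$ in a discrete set, and it misses one of smaller dimension.

We say that $(\ell,p)$ is \emph{generic for $X_t$} if $\Lambda$ is transverse to $Z_t^\circ$, the set $Z_t\cap\Lambda$ is discrete, and the genericity conditions in Step 2 below hold for $X_t$. In that case $\Gamma_t$ has no points over a small enough ball about $0$.

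\begin{lem}\label{count}
Let $(\ell,p)$ be generic for $X_0$, and let $\epsilon$ be a Milnor radius such that $\Gamma_0$ has no point over $\overline B_\epsilon$. If $t$ is small enough and $(\ell,p)$ is also generic for $X_t$, then
$$m_{d-e}(X_0,0)-m_{d-e}(X_t,0)=\#\{\text{points of $\Gamma_t$ over $B_\epsilon$}\}.$$
\end{lem}

\begin{proof}
For a parameter $\lambda=(t,A,c)\in D\times M_{m,n}\times\C^e$, consider the following system in the unknown $(x,[\xi])\in\overline B_\epsilon\times\PV$:
$$x\text{ is a smooth point of }X_{t,A},\quad \xi|_{T_xX_{t,A}}=0,\quad \ell(x)=c,\quad [\xi]\in\Pi.$$
The first two conditions define a manifold of dimension $N-1$, and the last two define a manifold of codimension $N-1$. Call a solution \emph{simple} if these meet transversally there. Call $\lambda$ \emph{regular} if $X_{t,A}$ has no singular point on $\ell^{-1}(c)\cap\overline B_\epsilon$ and all solutions are simple.

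\emph{Step 1: all regular $\lambda$ near $0$ have the same number of solutions.}
For $\lambda=0$ there are neither singular points nor solutions over $S_\epsilon$. By compactness, the same holds for $\lambda$ in a connected open neighbourhood $U$ of $0$. Remove from $U$ the parameters with a singular point on $\ell^{-1}(c)\cap B_\epsilon$; they form an analytic set by Remmert's theorem. Over what remains, the solutions form an analytic set with proper projection, and the non-simple ones are cut out by a Jacobian determinant. So their image is analytic too, and we remove it. Neither removal disconnects. Hence the regular parameters form a connected open subset of $U$, which is dense unless it is empty. Over it the solutions form a finite covering, so their number is constant.

\emph{Step 2: regular parameters exist, and this number is $m_{d-e}(X_0,0)$.}
Let $e=0$. The solutions for $\lambda=(0,A)$ are the critical points of $p$ on $X_{0,A}$. By the theorems of Sard and Fubini, if $p$ is generic then $\lambda$ is regular for almost all $A$. The number of solutions is $m_d(X_0,0)$ by definition.

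Let $e>0$. For generic $p$, the set
$$Q=\{(x,[\xi]):x\in X_0-\{0\},\ \xi|_{T_xX_0}=0,\ [\xi]\in\Pi\}$$
is empty or a manifold of dimension $e$. It projects onto $P-\{0\}$, where $P$ is the polar variety, and the fibres are projective spaces. If $c\neq0$ is a regular value of $\ell(x)$ on $Q$, then $\lambda=(0,0,c)$ is regular. Its solutions are isolated, so the fibres containing them are single points. They therefore correspond bijectively to the points of $P\cap\ell^{-1}(c)\cap B_\epsilon$. These points tend to $0$ with $c$, by the choice of $\epsilon$. For generic $\ell$ and generic small $c$, there are $m_{d-e}(X_0,0)$ of them.

\emph{Step 3: comparison.}
Let $(t,0,0)\in U$, and choose a Milnor radius $\delta<\epsilon$ for $X_t$ such that $\Gamma_t$ has no point over $\overline B_\delta$. Take a regular $\lambda\in U$ very close to $(t,0,0)$. It has $m_{d-e}(X_0,0)$ solutions. By Steps 1 and 2 applied to $X_t$ and $B_\delta$, exactly $m_{d-e}(X_t,0)$ of them lie over $B_\delta$.

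In the compact shell $\overline B_\epsilon-B_\delta$ the fibre $X_t$ is smooth, and the solutions for $(t,0,0)$ are the points of $\Gamma_t$. They are simple, and none lies over the boundary of the shell. By the implicit function theorem and compactness, $\lambda$ has the same number of solutions over the shell.
\end{proof}

The two lemmas now give the criterion.

\begin{thm}\label{whitney}
For a good family $\{(X_t,0)\}_{t\in D}$ of $d$-dimensional IDS, the following are equivalent:
\begin{enumerate}
\item the family is Whitney equisingular;
\item for each $i=0,\dots,d$, the number $m_i(X_t,0)$ does not depend on $t\in D$.
\end{enumerate}
\end{thm}

\begin{proof}
The disc $D$ is connected, and any of its points can serve as the origin. By Lemma \ref{geom}, it is therefore enough to show that all the $m_i(X_t,0)$ are constant near $t=0$ if and only if $\dim E_0<N-1$. Let $t_j\to0$ be any sequence with $t_j\ne0$. For each $e$, choose $(\ell,p)$ generic for $X_0$ and for all the $X_{t_j}$, and also generic with respect to $E$ and $E_0$.

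If $\dim E_0<N-1$, then $\Lambda$ misses $E_0$. Since $\PP\times\PV$ is compact, $Z\cap\Lambda$ has no point over some neighbourhood of the origin of $B\times D$. Lemma \ref{count}, with $\epsilon$ small, gives $m_{d-e}(X_{t_j},0)=m_{d-e}(X_0,0)$ for large $j$. As the sequence and $e$ were arbitrary, all the polar multiplicities are constant near $0$.

If $\dim E_0=N-1$, let $V$ be a component of that dimension, and let $e$ be the dimension of its image in $\PP$. This image lies in the exceptional divisor of the blow-up of $\X$ along $T$, so $e\le d$. We use this value of $e$. The subspace $\{\ell=0\}\subset\PP$ has codimension $e$, so it meets the image of $V$. The fibre of $V$ over a common point has dimension at least $N-1-e$, so it meets $\Pi$. Thus $\Lambda$ contains a point $z$ of $E_0$.

Since $Z$ has pure dimension $N$ and $\Lambda$ is locally given by $N-1$ equations, $Z\cap\Lambda$ contains an irreducible curve germ through $z$. Neither $x$ nor $t$ vanishes identically on it, because $E\cap\Lambda$ and $Z_0\cap\Lambda$ are discrete. So for every small $t\ne0$ the curve contains a point of $\Gamma_t$ over $B_\epsilon$. By Lemma \ref{count}, $m_{d-e}(X_{t_j},0)<m_{d-e}(X_0,0)$ for large $j$.
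\end{proof}

The argument recovers two further facts along the way. Lemma \ref{count} shows that each $m_i(X_t,0)$ is upper semicontinuous in a good family. In a Whitney equisingular family, the holomorphy of $\tau/\rho$ gives the local estimate $|\tau|\le C|x|\,|\xi|$, which is Verdier's condition (w).

\end{document}
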